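\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\tp}{\widetilde\phi}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Nowhere continuous harmonic maps into spacetimes]
{Density Theorems and Nowhere Continuous Harmonic Maps from Surfaces into Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weakly harmonic maps from a surface can be nowhere continuous when the target is an analytic, globally hyperbolic spacetime arbitrarily close to Minkowski space. For a $C^1$-open and $C^0$-dense set of indefinite metrics on a closed manifold of dimension at least three, such maps approximate every smooth map in $L^2$.
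\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact Riemann surface, possibly with boundary, and $(N,g)$ a connected pseudo-Riemannian manifold of dimension $n\ge2$. For a map $\phi$ from $M$ to $N$ put
$$E(\phi):=\frac12\int_M g\big(d\phi(e_\alpha),d\phi(e_\alpha)\big),$$
where we sum over an orthonormal frame $e_1,e_2$ of a conformal metric on $M$. The critical points of class $W^{1,2}$ are the weakly harmonic maps. For Lorentzian $g$, this is the sigma model with a spacetime as target. The functional is then indefinite, but it is still conformally invariant, and its Euler--Lagrange system is still elliptic.

For compact Riemannian targets, H\'elein's theorem \cite{H1} says that every weakly harmonic map from a surface is smooth. We ask whether this remains true for spacetimes without symmetries. Some restriction is needed to make the question interesting. An incomplete closed null geodesic has the form $\gamma(s)=c(\log s)$ with $c$ periodic, and then $\gamma(\log\frac1{|x|})$ is a weak solution near $0$ with an isolated singularity, just as in Frehse's example \cite{F}. The natural classes of targets are therefore the globally hyperbolic and the geodesically complete ones, which contain no such curves.

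We show that regularity fails in both classes, even arbitrarily close to flat space. For instance, for small $\mu>0$ the complete, globally hyperbolic metric
\begin{equation}\label{example}
e^{2\mu(\cos x+\cos(2x-t))}\,(dx^2-dt^2)
\end{equation}
on $\R^2$ admits weakly harmonic maps from the disk that have zero boundary values and arbitrarily small $W^{1,2}$-norm, and are discontinuous at every point. On the quotient torus, every smooth map is an $L^2$-limit of nowhere continuous weakly harmonic maps with the same boundary values. There are such tori in every indefinite signature (Theorem \ref{flat} and Corollary \ref{mink}). We also prove that, on any closed manifold of dimension $n\ge3$, this density property holds for a $C^1$-open and $C^0$-dense set of indefinite metrics. For a noncompact indefinite target of dimension $n\ge3$, a $C^0$-small conformal change with compact support yields bounded weakly harmonic maps that are discontinuous on sets of nearly full measure (Theorem \ref{conformal}).

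These results come from a dichotomy involving conservation laws. A Killing field $X$ gives the conserved current $g(X,d\phi)$ for harmonic maps, and the conserved quantity $|g(X,\dot\gamma)|$ for geodesics. We prove that a closed target either carries a very weak substitute for the latter, or has the density property (Theorem \ref{closed}).

The use of conservation laws in the regularity theory is due to H\'elein \cite{H2} and was extended by Rivi\`ere \cite{R2}. For maps from surfaces, regularity was proved for standard static Lorentzian targets by Isobe \cite{I}, and for standard stationary targets and pseudospheres by Zhu \cite{Z}. Zhu also gave an unbounded solution of a linear system with an $so(1,1)$-valued potential. Further results on indefinite targets are in \cite{H3}, \cite{LL} and \cite{AZ}. Nowhere continuous harmonic maps from three-dimensional domains to spheres were found by Rivi\`ere \cite{R1}, and large singular sets for a planar system of Frehse's type by Petraszczuk \cite{Pe}. Our iteration follows the general pattern of convex integration \cite{G}, \cite{MS}. Its building blocks are long necks mapped onto geodesics, which are familiar from the examples of Parker \cite{Pa}.

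\section{Density theorems for weakly harmonic maps}

Fix a conformal metric on $M$ and a proper embedding $\iota:N\to\R^L$. Throughout, $|\cdot|$ is the Euclidean norm of $\R^L$, and $\nabla$ on $N$ is the Levi-Civita connection of $g$. With $A:=\nabla d\iota$, the tension field of a smooth map is
$$\tau(\phi)=\Delta\phi-A(\phi)(d\phi,d\phi).$$
In isothermal coordinates on $M$ we always use the flat metric. Then, in a chart of $N$,
\begin{equation}\label{tension}
\tau^i(\phi)=\Delta\phi^i+\Gamma^i_{jk}(\phi)\,\partial_\alpha\phi^j\partial_\alpha\phi^k .
\end{equation}
The integrals of $|d\phi|^2$ and of any positively $1$-homogeneous function of $\tau(\phi)$ do not depend on the conformal metric. For a curve $c$ in $N$ and a real function $\psi$,
\begin{equation}\label{chain}
\tau(c\circ\psi)=\Delta\psi\;\dot c(\psi)+|\nabla\psi|^2\,(\nabla_{\dot c}\dot c)(\psi).
\end{equation}

\begin{defi}
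A map $\phi\in W^{1,2}(M,\R^L)$ with values a.e.\ in a compact subset of $N$ is \emph{weakly harmonic} if
\begin{equation}\label{weak}
\Delta\phi=A(\phi)(d\phi,d\phi)
\end{equation}
in the sense of distributions in the interior of $M$. The \emph{essential image} of an open set $O\subset M$ is the set of $y\in N$ such that $O\cap\phi^{-1}(B)$ has positive measure for every neighborhood $B$ of $y$.
\end{defi}

As in the Riemannian case, \eqref{weak} is the Euler--Lagrange equation of $E$ for the variations $\Pi(\phi+s\xi)$, where $\xi\in W^{1,2}_0\cap L^\infty$ and $\Pi$ is the nearest point projection onto $N$.

Let $\gamma_v$ denote the geodesic with initial velocity $v$. We define \emph{trees}, with a \emph{weight} $w$ and a \emph{cost} $c$, by induction. A tree of depth $0$ is a single vector $v\in TN$, its \emph{root}. It has weight $|v|$ and cost $0$. A tree $T$ of depth $k+1$ with root $v\in T_yN$ consists of
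\begin{itemize}
\item a finite decomposition $v=v_1+\dots+v_J$ in $T_yN$,
\item times $t_j\ge0$ such that $\gamma_j:=\gamma_{v_j}$ is defined on $[0,t_j]$,
\item trees $T_j$ of depth $k$ with roots $\dot\gamma_j(t_j)$.
\end{itemize}
We set
$$w(T):=\sum_jw(T_j),\qquad c(T):=\sum_j\Big(c(T_j)+\int_0^{t_j}|\dot\gamma_j|^2\Big).$$
The geodesic segments occurring in $T$ are its \emph{edges}, the base points of all the roots are its \emph{vertices}, and the subtrees of depth $0$ are its \emph{leaves}. Taking $J=1$ and $t_1=0$, we may regard a tree as having any larger depth.

Trees can be scaled: multiplying all vectors by $\lambda>0$ and all times by $1/\lambda$ multiplies $w$ and $c$ by $\lambda$. They can also be perturbed. If $v'$ is close to $v$ in $TN$ and $g'$ is $C^1$-close to $g$, there is a $g'$-tree with root $v'$, of the same depth as $T$, whose edges, vertices, weight and cost are close to those of $T$. Indeed, choose $v_j'$ near $v_j$ with sum $v'$, keep the times, and use induction.

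\begin{defi}
An open set $U\subset N$ is \emph{absorbing} if there are $k\ge1$, $C_0>0$ and a relatively compact open set $W\supset U$ with the following property. Every $v\in TU$ is the root of a tree $T$ of depth $k$, with vertices in $U$ and edges in $W$, such that
$$w(T)\le\tfrac12|v|,\qquad c(T)\le C_0|v|.$$
\end{defi}

By repeatedly attaching such trees to the leaves, we obtain for each $m$ a tree of depth $mk$, again with vertices in $U$ and edges in $W$, such that
\begin{equation}\label{graft}
w(T)\le2^{-m}|v|,\qquad c(T)\le2C_0|v|.
\end{equation}

The obstruction to absorption is the following weak form of a conservation law. For closed $N$, call $F:TN\to[0,\infty)$ a \emph{monotone gauge} if it is convex and positively $1$-homogeneous on each fiber, $F(v)\le C|v|$ for some constant $C$, and $F(\dot\gamma)$ is nondecreasing along every geodesic $\gamma$. Examples are $\sqrt{g(v,v)}$ if $g$ is Riemannian, and $|g(X,v)|$ if $X$ is a Killing field.

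\begin{pro}\label{dual}
A closed manifold $(N,g)$ is absorbing if and only if its only monotone gauge is $F=0$. This condition on $g$ is open in the $C^1$-topology.
\end{pro}

\begin{proof}
If $F\le C|\cdot|$ is a monotone gauge, induction on the depth gives $F(v)\le Cw(T)$ for every tree with root $v$. So $F=0$ when $N$ is absorbing, by \eqref{graft}.

Conversely, let $F_*(v)$ be the infimum of the weights of all trees with root $v$. Then $F_*\le|\cdot|$, and $F_*$ is homogeneous by scaling. Taking $J=2$ and $t_1=t_2=0$ shows that it is subadditive. Taking $J=1$ shows that $F_*(v)\le F_*(\dot\gamma_v(t))$ for $t\ge0$. Thus $F_*$ is a monotone gauge. If it vanishes, every unit vector is the root of a tree of weight less than $\frac14$. Since $\{|v|=1\}$ is compact, perturbations of finitely many of these trees serve for all unit vectors and all metrics $C^1$-close to $g$, with weight at most $\frac12$ and with bounded depth and cost. Scaling finishes the proof.
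\end{proof}

\begin{thm}\label{closed}
Let $(N,g)$ be closed and have no nonzero monotone gauge. There is a constant $C$ such that, for every smooth $\phi_0:M\to N$ and every $\ve\in(0,1)$, there is a weakly harmonic map $\phi$ with
\begin{equation}\label{approx}
\begin{gathered}
\phi=\phi_0\ \text{ on }\partial M,\qquad \|\phi-\phi_0\|_{L^2}\le\ve,\\
\|d\phi-d\phi_0\|_{L^2}^2\le C\big(\|\tau(\phi_0)\|_{L^1}+\ve\big),
\end{gathered}
\end{equation}
for which the essential image of every nonempty open set is $N$. In particular, every representative of $\phi$ is discontinuous at every point.
\end{thm}

\begin{proof}
Apply Proposition \ref{dual}, and then the next theorem with $U=N$.
\end{proof}

\begin{thm}\label{general}
Let $U$ be an absorbing subset of a pseudo-Riemannian manifold. There is a constant $C$ such that, for every smooth $\phi_0:M\to U$ and every $\ve\in(0,1)$, there is a weakly harmonic map $\phi:M\to\overline W$ satisfying \eqref{approx} and the following.
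\begin{itemize}
\item[(a)] $\phi$ is the $W^{1,2}$-limit of smooth maps $\phi_l$ with $\phi_l=\phi_0$ near $\partial M$ and $\|\tau(\phi_l)\|_{L^1}\to0$.
\item[(b)] If $O\subset M$ is open, $U'$ is a component of $U$, and $O\cap\phi^{-1}(U')$ has positive measure, then the essential image of $O$ contains $U'$.
\end{itemize}
\end{thm}

The proof rests on three lemmas. Call a smooth map into $W$ \emph{admissible} if its tension field vanishes at all points that are not mapped into $U$. Put $\kappa:=1/(24C_0)$. For $v\in TU$ let
$$\Phi_i(v):=\inf\{w(T)+\kappa\,c(T)\},$$
where $T$ runs over the trees of depth $i$ with root $v$, vertices in $U$ and edges in $W$. We also set $\Phi_i=0$ on the zero section of $TN$. By scaling and perturbation of trees, $\Phi_i$ is positively $1$-homogeneous and upper semicontinuous on $TU$. Using \eqref{graft} with $m=2$, we have
\begin{equation}\label{Phi}
0\le\Phi_i(v)\le\Phi_0(v)=|v|,\qquad \Phi_{2k}(v)\le\tfrac13|v|.
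\end{equation}
The first lemma moves the tension of a map through one generation of a tree. We write $D_r(x)$ for the disk with center $x$ and radius $r$ in $\R^2$, and $D_r=D_r(0)$.

\begin{lem}\label{spike}
Let $\phi$ be smooth near $0\in\R^2$, with $\phi(0)\in U$, and let $v:=-\tau(\phi)(0)$. Let $i\ge0$ and $\delta>0$. For all sufficiently small $r$ there is an admissible map $\tp$ on $D_r$, equal to $\phi$ near $\partial D_r$, such that $\int_{D_r}|\tp-\phi|^2\le\delta r^2$ and
\begin{equation}\label{local}
\int_{D_r}\Big(\Phi_i(-\tau(\tp))+\kappa|d\tp-d\phi|^2\Big)\le\pi r^2\big(\Phi_{i+1}(v)+\delta\big).
\end{equation}
\end{lem}

\begin{proof}
Choose $v=v_1+\dots+v_J$ and $t_j\ge0$ with $\gamma_j([0,t_j])\subset W$, $\gamma_j(t_j)\in U$ and
\begin{equation}\label{choice}
\sum_j\Big(\Phi_i(\dot\gamma_j(t_j))+\kappa\int_0^{t_j}|\dot\gamma_j|^2\Big)\le\Phi_{i+1}(v)+\frac\delta3 .
\end{equation}
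Fix a chart of $U$ around $\phi(0)$, and regard the $v_j$ as constant vectors in it.

Given $\delta'>0$, choose a radial function $\chi\in C_c^\infty(D_1\setminus\{0\})$ with $\chi\ge0$ and $\int\chi=\pi$, and distinct points $z_1,\dots,z_J$ close to $0$, such that each $\chi(\cdot-z_j)$ is supported in $D_1$ and is $\delta'$-close to $1$ in $L^1(D_1)$. Let $G$ be the compactly supported radial solution of $\Delta G=\chi-\pi\delta_0$, and put
$$x_j:=rz_j,\qquad \rho_j:=|x-x_j|,\qquad \psi_j(x):=r^2G\Big(\frac xr-z_j\Big).$$
Then $\psi_j$ has compact support in $D_r$, and $\Delta\psi_j=\chi_j:=\chi(\cdot/r-z_j)$ away from $x_j$. Moreover
\begin{equation}\label{psi}
0\le\psi_j\le\frac{r^2}2\log^+\frac r{\rho_j},\qquad |\nabla\psi_j|\le\frac{r^2}{2\rho_j}.
\end{equation}
For small $r$ the disks $D_{2r^3}(x_j)$ are disjoint, and on the $j$-th one we have $\psi_j=-\frac{r^2}2\log\rho_j+\mathrm{const}$. We define $\tp$ in three regions. The symbols $O$ and $o$ refer to $r\to0$, with all other choices fixed.

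\emph{The outer region $\Omega:=D_r\setminus\bigcup_jD_{2r^3}(x_j)$.} In the chart, let
$$u:=\phi+\sum_j\psi_jv_j,$$
and set $\tp:=u$ on $\Omega$. By \eqref{psi},
$$\sup_\Omega|u-\phi|=O\Big(r^2\log\frac1r\Big),\qquad
\int_\Omega\big(|\nabla(u-\phi)|+|\nabla(u-\phi)|^2\big)=O(r^3).$$
Since $\tau(\phi)=-\sum_jv_j+O(r)$ on $D_r$, formula \eqref{tension} gives
$$\tau(u)=\sum_j(\chi_j-1)v_j+O\big(r+|\nabla(u-\phi)|+|\nabla(u-\phi)|^2\big).$$
Hence, with $C'$ depending only on the chart and the $v_j$,
\begin{equation}\label{outer}
\int_\Omega\big(|\tau(\tp)|+\kappa|d\tp-d\phi|^2\big)\le C'\delta'r^2+O(r^3).
\end{equation}
We fix $\delta'$ so that $C'\delta'\le\delta/3$.

\emph{The annuli $r^3\le\rho_j\le2r^3$.} The first and second derivatives of $u-\psi_jv_j$ on $D_{2r^3}(x_j)$ are bounded uniformly in $r$. Let $y_j=\phi(0)+O(r)$ be its value at $x_j$, and let $\gamma_j^r$ be the geodesic starting at $y_j$ with velocity $v_j$. As $r\to0$, it converges smoothly to $\gamma_j$ on a neighborhood of $[0,t_j]$. Consider
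$$e_j:=u-\gamma_j^r(\psi_j)=(u-\psi_jv_j-y_j)+\big(y_j+\psi_jv_j-\gamma_j^r(\psi_j)\big).$$
The last bracket vanishes to second order as a function of $\psi_j$. On the annulus we therefore have
$$|e_j|+r^3|\nabla e_j|+r^6|\nabla^2e_j|=O(r^3)+O(r^4\log^2r)=O(r^3).$$
Fix a smooth $\zeta:\R\to[0,1]$ that equals $1$ near $(-\infty,1]$ and $0$ near $[2,\infty)$, and set
$$\tp:=u-\zeta(\rho_j/r^3)\,e_j .$$
Here $\Delta u=O(1)$ and $\nabla u=O(r^{-1})$. It follows that $|\tau(\tp)|+|d\tp|^2=O(r^{-3})$. As the annuli have area $O(r^6)$, they contribute $O(r^3)$ to the left side of \eqref{local}.

\emph{The disks $\rho_j\le r^3$.} Let $m_j$ be smooth, concave and nondecreasing, with $m_j(s)=s$ for $s\le t_j+r$ and $m_j$ constant for $s\ge t_j+2r$. Set
$$\tp:=\gamma_j^r\circ m_j\circ\psi_j .$$
This map is constant near $x_j$. It agrees with the previous definition near $\rho_j=r^3$, where $\psi_j<r$. Since $\psi_j$ is harmonic on the punctured disk, \eqref{chain} gives
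$$-\tau(\tp)=\beta_j\,\dot\gamma_j^r(m_j(\psi_j)),\qquad \beta_j:=-m_j''(\psi_j)|\nabla\psi_j|^2\ge0 .$$
In polar coordinates one sees that $\psi_j$ pushes the measure $|\nabla\psi_j|^2dx$ forward to $\pi r^2\,ds$ on its range. Thus $\int\beta_j=\pi r^2$. On the support of $\beta_j$, the vector $\dot\gamma_j^r(m_j(\psi_j))$ tends uniformly to $\dot\gamma_j(t_j)$. By homogeneity and upper semicontinuity,
\begin{equation}\label{tip}
\int_{D_{r^3}(x_j)}\Phi_i(-\tau(\tp))\le\pi r^2\big(\Phi_i(\dot\gamma_j(t_j))+o(1)\big).
\end{equation}
Similarly, as $0\le m_j'\le1$,
$$\int_{D_{r^3}(x_j)}|d\tp|^2\le\pi r^2\int_0^\infty|\dot\gamma_j^r(m_j(s))|^2m_j'(s)\,ds .$$
Since $\|d\phi\|_{L^2(D_{r^3}(x_j))}=O(r^3)$, we get
\begin{equation}\label{neck}
\int_{D_{r^3}(x_j)}|d\tp-d\phi|^2\le\pi r^2\Big(\int_0^{t_j}|\dot\gamma_j|^2+o(1)\Big).
\end{equation}

Now \eqref{local} follows from \eqref{choice}, \eqref{outer}, \eqref{tip} and \eqref{neck}. For small $r$ the map $\tp$ has values in $W$. Where its tension is nonzero, its value is close to $\phi(0)$ or to some $\gamma_j(t_j)$, and so lies in $U$. Hence $\tp$ is admissible. Finally, $|\tp-\phi|$ is bounded, and it is $o(1)$ outside a set of area $O(r^6)$. So $\int_{D_r}|\tp-\phi|^2=o(r^2)$.
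\end{proof}

\begin{lem}\label{halve}
Let $\phi:M\to N$ be admissible and $\delta>0$. There is an admissible map $\tp$, equal to $\phi$ near $\partial M$, with $\|\tp-\phi\|_{L^2}\le\delta$ and
$$\|\tau(\tp)\|_{L^1}\le\frac12\|\tau(\phi)\|_{L^1},\qquad
\|d\tp-d\phi\|_{L^2}^2\le\frac k\kappa\|\tau(\phi)\|_{L^1}.$$
\end{lem}

\begin{proof}
We claim that for every admissible $u$, every $i\ge0$ and every $\delta'>0$ there is an admissible $\tilde u$, equal to $u$ near $\partial M$, with $\|\tilde u-u\|_{L^2}\le\delta'$ and
\begin{equation}\label{step}
\int_M\Phi_i(-\tau(\tilde u))+\kappa\|d\tilde u-du\|_{L^2}^2\le\int_M\Phi_{i+1}(-\tau(u))+\delta'.
\end{equation}
Up to a null set, divide the interior of $M$ into finitely many disjoint open isothermal patches, with conformal factors bounded above and below. In one patch, let $O:=\{\tau(u)\ne0\}$ and $f:=\Phi_{i+1}(-\tau(u))$. The set $O$ is open, $u(O)\subset U$, and $f$ is a bounded Borel function.

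Let $\delta''>0$, and let $x\in O$ be a Lebesgue point of $f$. By Lemma \ref{spike}, we can modify $u$ on every sufficiently small disk $D\subset O$ centered at $x$ so that the left side of \eqref{local} is at most $\int_D(f+\delta'')$, and $\int_D|\tilde u-u|^2\le\delta''|D|$. By Vitali's covering theorem, finitely many disjoint such disks cover $O$ up to a set of measure less than $\delta''$. Modify $u$ on these disks only. On the rest of the patch, the integral of $\Phi_i(-\tau(u))$ is at most $\delta''\sup|\tau(u)|$. Summing over the patches and taking $\delta''$ small proves the claim.

We may assume $\tau(\phi)\not\equiv0$. Starting from $u_0:=\phi$, apply the claim with $i=2k-1,\dots,0$ to obtain $u_1,\dots,u_{2k}=:\tp$. Adding the inequalities \eqref{step} and using \eqref{Phi},
$$\|\tau(\tp)\|_{L^1}+\kappa\sum_{l=1}^{2k}\|du_l-du_{l-1}\|_{L^2}^2\le\frac13\|\tau(\phi)\|_{L^1}+2k\delta'.$$
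For small $\delta'$ the right side is at most $\frac12\|\tau(\phi)\|_{L^1}$, and $2k\delta'\le\delta$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lem}\label{visit}
Let $\phi$ be admissible, $O$ an open subset of the interior of $M$, and $y\in U$. Suppose that $\phi(O)$ meets the component of $U$ containing $y$. For every $\delta>0$ there is an admissible $\tp$, equal to $\phi$ outside a compact subset of $O$ and equal to $y$ on some disk in $O$, with
$$\|\tp-\phi\|_{W^{1,2}}+\|\tau(\tp)-\tau(\phi)\|_{L^1}\le\delta .$$
\end{lem}

\begin{proof}
Take isothermal coordinates centered at a point $0\in O$ that is mapped into this component. With $\zeta$ as above, replace $\phi(x)$ by $\phi\big((1-\zeta(|x|/r))x\big)$. The new map equals $\phi(0)$ on $D_r$. Its first derivatives are $O(1)$ and its second derivatives are $O(1/r)$, so both norms in the statement are $O(r)$.

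Now choose a smooth curve $c:\R\to U$ with $c(s)=\phi(0)$ for $s\le1$ and $c(s)=y$ for $s\ge2$. On $D_r$ put $\tp(x):=c(\lambda\log(r/|x|))$, where $\lambda>0$. By \eqref{chain}, $|\tau(\tp)|+|d\tp|^2\le C\lambda^2|x|^{-2}$ on the annulus $re^{-2/\lambda}\le|x|\le re^{-1/\lambda}$, and both terms vanish on the rest of $D_r$. Their integrals are $O(\lambda)$. It remains to take $r$ and $\lambda$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take a countable base of open sets of the interior of $M$ and a countable dense subset of $U$. List the pairs formed from them as $(O_l,y_l)$, $l\ge1$, so that each pair occurs infinitely often.

The map $\phi_0$ is admissible. Put $\delta_1:=\ve/4$. Given $\phi_{l-1}$ and $\delta_l$, apply Lemma \ref{halve} with $\delta=\delta_l/2$ to get a map $\phi_l'$. If $\phi_l'(O_l)$ meets the component of $U$ containing $y_l$, apply Lemma \ref{visit} with the same $\delta$. This gives a map $\phi_l$ equal to $y_l$ on a disk $B_l\subset O_l$, and we set
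$$\delta_{l+1}:=\min\{\delta_l/4,\ |B_l|^{1/2}/l\}.$$
Otherwise set $\phi_l:=\phi_l'$ and $\delta_{l+1}:=\delta_l/4$.

The numbers $a_l:=\|\tau(\phi_l)\|_{L^1}$ satisfy $a_l\le\frac12a_{l-1}+4^{-l}\ve$. Hence $a_l\le2^{-l}(a_0+\ve)$. Also
$$\|\phi_l-\phi_{l-1}\|_{L^2}\le\delta_l,\qquad
\|d\phi_l-d\phi_{l-1}\|_{L^2}\le(ka_{l-1}/\kappa)^{1/2}+\delta_l .$$
So $\phi_l$ converges in $W^{1,2}$ to a map $\phi:M\to\overline W$ satisfying \eqref{approx} and (a). Since $A$ is continuous on the compact set $\overline W$, we have $A(\phi_l)(d\phi_l,d\phi_l)\to A(\phi)(d\phi,d\phi)$ in $L^1$. Together with $a_l\to0$, this gives \eqref{weak}.

It suffices to prove (b) for a set $O$ from the base. Since $\phi_l'\to\phi$ in $L^2$ and $N\setminus U'$ is closed, $\phi_l'(O)$ meets $U'$ for all large $l$. Let $y\in U'$ belong to the dense set. For infinitely many $l$ we then have $\phi_l=y$ on $B_l\subset O$, and
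$$\|\phi-y\|_{L^2(B_l)}\le2\delta_{l+1}\le\frac2l\,|B_l|^{1/2}.$$
Thus $|\phi-y|\le2/l$ on a subset of $O$ of positive measure, and $y$ lies in the essential image of $O$. The essential image is closed, so it contains $U'$.
\end{proof}

\section{Absorbing spacetimes}

We now construct targets to which these theorems apply. All of them are conformal changes of a given metric. Recall that the geodesic equation of $e^{2\sigma}g$, written with the connection and the gradient of $g$, is
\begin{equation}\label{geo}
\nabla_{\dot\gamma}\dot\gamma=g(\dot\gamma,\dot\gamma)\grad\sigma-2\,d\sigma(\dot\gamma)\,\dot\gamma .
\end{equation}

Let $\eta=dy_1^2+\dots+dy_p^2-dy_{p+1}^2-\dots-dy_n^2$ on $\R^n$, where $1\le p<n$. Choose linearly independent vectors $k_1,\dots,k_n\in\Z^n$ with $\eta(k_j,k_j)>0$ for all $j$ and
\begin{equation}\label{reverse}
\lambda_j:=\frac{\eta(k_1,k_j)^2}{\eta(k_1,k_1)\,\eta(k_j,k_j)}>1\qquad\text{for }j\ge2 .
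\end{equation}
This is possible because $\eta$ is indefinite. For $k_1=(1,0,\dots,0)$, the conditions on $k_j$ define an open cone, and this cone contains $(2,0,\dots,0,1)$. Put
$$V(y):=\sum_{j=1}^n\cos\eta(k_j,y),\qquad g_\mu:=e^{2\mu V}\eta .$$
The metric \eqref{example} is of this form. By \eqref{geo}, the derivative of $e^{2\mu V}\dot\gamma$ along a geodesic is $\mu\,g_\mu(\dot\gamma,\dot\gamma)\grad V$. This is bounded, since $g_\mu(\dot\gamma,\dot\gamma)$ is constant. Hence $g_\mu$ is geodesically complete.

\begin{thm}[Nearly flat targets]\label{flat}
For all sufficiently small $\mu>0$, the torus $N=\R^n/2\pi\Z^n$ with the metric $g_\mu$ has no nonzero monotone gauge. Thus the conclusion of Theorem \ref{closed} holds for $g_\mu$, and for all smooth metrics in a $C^1$-neighborhood of $g_\mu$.
\end{thm}

\begin{proof}
Embed $N$ as a product of unit circles, so that $TN=N\times\R^n$ with the Euclidean norm. Suppose that, along a sequence $\mu\downarrow0$, there are monotone gauges $F_\mu(y,v)$ with $\sup_{y,\,|v|=1}F_\mu=1$. They are $1$-Lipschitz in $v$.

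By the implicit function theorem, for $a$ in a bounded subset of $\R^n$ and $\mu$ small, there is a geodesic $\gamma:[0,1]\to\R^n$ from $y$ to $y+a$ with
\begin{equation}\label{line}
\gamma(s)=y+sa+O(\mu)\quad\text{in }C^1,
\end{equation}
uniformly in $y$ and $a$. Given $y,y'\in N$, $v\in\R^n$ and $R>0$, choose $a$ with $y+a=y'$ in $N$ and $|a-Rv|\le\pi\sqrt n$. Monotonicity along $\gamma$ gives
$$F_\mu(y,v)\le F_\mu(y',v)+\frac{2\pi\sqrt n}R+C(R,v)\,\mu .$$
Let $\mu\to0$ and then $R\to\infty$. We see that the oscillation of $F_\mu(\cdot,v)$ tends to zero. Along a subsequence, therefore, $F_\mu(y,v)\to F_0(v)$ uniformly in $y$ and locally uniformly in $v$. The limit $F_0$ is nonnegative, convex and positively homogeneous, and $\max_{|v|=1}F_0=1$.

Fix $j$, and let $a\in2\pi\Z^n$ satisfy
\begin{equation}\label{resonant}
\eta(k_j,a)=0,\qquad \eta(a,a)\ne0,\qquad \eta(k_i,a)\ne0\ \text{ for }i\ne j .
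\end{equation}
The geodesic \eqref{line} is now a loop in $N$. Put $a_\mu:=\dot\gamma(0)$ and $b_\mu:=(\dot\gamma(1)-\dot\gamma(0))/\mu$. Then $a_\mu\to a$, and by \eqref{geo},
\begin{align*}
b_\mu\to b:={}&\int_0^1\big(\eta(a,a)\grad V-2\,dV(a)\,a\big)(y+sa)\,ds\\
={}&-\eta(a,a)\,\sin\eta(k_j,y)\;k_j .
\end{align*}
Monotonicity gives $F_\mu(y,a_\mu)\le F_\mu(y,a_\mu+sb_\mu)$ for $s=\mu$. By convexity, the same holds for all $s\ge\mu$. In the limit, $F_0(a)\le F_0(a+sb)$ for all $s>0$. We can choose $y$ so that the sine has either sign, and so
$$F_0(a)\le F_0(a+sk_j)\qquad\text{for all }s\in\R .$$
The $\eta$-orthogonal complement $k_j^\perp$ is a rational hyperplane. On it, $\eta$ is nondegenerate and no $\eta(k_i,\cdot)$ with $i\ne j$ vanishes identically. Hence the positive multiples of the lattice vectors satisfying \eqref{resonant} are dense in $k_j^\perp$. If $\pi_j$ is the $\eta$-orthogonal projection onto $k_j^\perp$, we conclude that
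\begin{equation}\label{proj}
F_0(\pi_jv)\le F_0(v)\qquad\text{for all }v\in\R^n .
\end{equation}

For $j\ge2$ let $\xi:=\pi_1k_j$ and $\xi':=\pi_jk_1$. Direct computation gives
$$\pi_1\pi_j\xi=\lambda_j\xi,\qquad \pi_j\pi_1\xi'=\lambda_j\xi'.$$
By \eqref{reverse} and \eqref{proj}, $F_0(\pm\xi)=F_0(\pm\xi')=0$. Since $\lambda_j\ne1$, the vectors $\xi,\xi'$ span the same plane as $k_1,k_j$. By subadditivity $F_0$ vanishes on all these planes, and hence on $\R^n$. This is a contradiction. The last assertion follows from Proposition \ref{dual}.
\end{proof}

For $p=n-1$, the spacetime $(\R^n,g_\mu)$ is analytic and geodesically complete. It is globally hyperbolic, being conformal to Minkowski space, and $g_\mu\to\eta$ uniformly with all derivatives as $\mu\to0$. Its Christoffel symbols are bounded, so \eqref{tension} makes sense as a distribution for every map in $W^{1,2}(D_1,\R^n)$, bounded or not.

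\begin{cor}\label{mink}
For small $\mu>0$, the harmonic map equation into $(\R^n,g_\mu)$ has nowhere continuous weak solutions in $W^{1,2}_0(D_1,\R^n)$ of arbitrarily small norm.
\end{cor}

\begin{proof}
Apply Theorem \ref{general} to the torus, with $\phi_0\equiv0$. Lift the maps $\phi_l$ in (a) to $\R^n$ so that they vanish near $\partial D_1$. The differentials of the lifts converge in $L^2$. By Poincar\'e's inequality the lifts converge in $W^{1,2}_0$, to a map of norm at most $C\sqrt\ve$. Their tension fields tend to zero in $L^1$, so the limit is a weak solution. It is nowhere continuous because its projection $\phi$ is.
\end{proof}

We turn to arbitrary conformal classes.

\begin{thm}[Conformal perturbations]\label{conformal}
Let $(N,g)$ be indefinite and of dimension $n\ge3$. Let $K\subset N$ be compact and $\ve>0$. There is $\sigma\in C_c^\infty(N)$ with $|\sigma|<\ve$ such that $K$ lies in an absorbing set of $e^{2\sigma}g$. Consequently:
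\begin{itemize}
\item[(i)] Every smooth map $M\to K$ is an $L^2$-limit of weakly harmonic maps into $(N,e^{2\sigma}g)$ with the same boundary values. They take values in a fixed compact set, and are discontinuous outside sets whose measures tend to zero.
\item[(ii)] If $N$ is closed, the conclusion of Theorem \ref{closed} holds for a $C^1$-open and $C^0$-dense subset of the smooth indefinite metrics on $N$.
\end{itemize}
\end{thm}

Conformal changes preserve global hyperbolicity. So (i) gives bounded discontinuous solutions for metrics $C^0$-close to any globally hyperbolic metric of dimension at least three.

We need two lemmas. Vectors \emph{positively span} a vector space if their convex hull contains $0$ in its interior. This is an open condition.

\begin{lem}\label{enlarge}
Let $U$ be absorbing and $K$ compact. Suppose that for each $y\in K$ there are finitely many vectors $a_j$, positively spanning $T_yN$, with $\exp_ya_j\in U$. Then $U\cup K$ lies in an absorbing set.
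\end{lem}

\begin{proof}
Extend the $a_j$ to vector fields near $y$. On a small neighborhood of $y$, their geodesics still end in $U$ and stay in a compact set. Every tangent vector $v$ there can be written as $\sum s_ja_j$ with $s_j\ge0$ and $\sum s_j\le C|v|$.

Let $U_1\supset K$ be a finite union of such neighborhoods. Each $v\in TU_1$ is the root of a tree of depth one with leaves in $TU$, whose weight and cost are at most $C_1|v|$. Attach to its leaves the trees \eqref{graft} with $2^{-m}C_1\le\frac12$. This shows that $U\cup U_1$ is absorbing.
\end{proof}

\begin{lem}\label{loops}
Let $g$ be indefinite, $n\ge3$, and $O$ a neighborhood of $P\in N$. There are a finite union $Z\subset O\setminus\{P\}$ of compact smooth arcs, a constant $C$, and functions $\sigma_\rho\in C_c^\infty(O)$, defined for small $\rho>0$, with the following properties. The support of $\sigma_\rho$ lies within distance $C\rho$ of $Z$,
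$$|\sigma_\rho|\le C\rho,\qquad |d\sigma_\rho|\le C,$$
and $P$ has an absorbing neighborhood for $e^{2\sigma_\rho}g$.
\end{lem}

\begin{proof}
The metrics $g$ and $-g$ have the same geodesics, so we may assume that $g$ has at least two positive directions. Then
$$S:=\{v\in T_PN: g(v,v)=1\}$$
is connected. Its convex hull is all of $T_PN$. Indeed, a line through $v\notin S$ meets $S$ on both sides of $v$ if we take it spacelike when $g(v,v)<1$ and timelike when $g(v,v)>1$.

Fix $\beta>\min_S|v|$. Choose distinct $a_1,\dots,a_J\in S$ whose convex hull contains the ball $\{|v|\le8\beta\}$. Then choose $b_1,\dots,b_J\in S$ with $|b_j|<\beta$, such that the $2J$ vectors $a_j,-b_j$ are distinct.

\emph{Spacelike loops.} Let $e_j:[0,1]\to S$ be a smooth path that equals $a_j$ near $0$, equals $b_j$ near $1$, and passes through all the $a_i$. The vectors $\int_0^1he_j$, with $h$ smooth and positive, form a convex cone. Its closure contains all the $a_i$, so this cone is $T_PN$. Choose $h$ with $\int_0^1he_j=0$. Then $s\mapsto\int_0^she_j$ is a spacelike loop in $T_PN$ that is radial near both ends.

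The radial end pieces lie on distinct rays. Since $n\ge3$, a $C^1$-small perturbation, fixed near the ends, makes the interiors of these $J$ loops embedded, mutually disjoint, and disjoint from $0$. Shrink the loops by a sufficiently small factor and apply $\exp_P$. They are then spacelike for $g$, and we parametrize them by arclength. We obtain loops $c_j:[0,\ell_j]\to O$ at $P$, geodesic near both ends, with
$$g(\dot c_j,\dot c_j)=1,\qquad \dot c_j(0)=a_j,\qquad \dot c_j(\ell_j)=b_j .$$

\emph{The conformal factor.} Let $\delta>0$ be so small that $c_j$ is geodesic outside $[2\delta,\ell_j-2\delta]$. Choose $\chi_j\in C_c^\infty((\delta,\ell_j-\delta))$ with $\chi_j\ge0$ and $\chi_j=1$ on $[2\delta,\ell_j-2\delta]$. Let $Z$ be the union of the arcs $c_j([\delta,\ell_j-\delta])$.

Near these arcs use tubular coordinates $\exp_{c_j(s)}z$, with $z$ being $g$-orthogonal to $\dot c_j(s)$. For small $\rho$ the tubes $|z|\le2\rho$ are embedded and disjoint, and they meet the loops only in $z=0$. With $\zeta$ as in Section 2 and a constant $\Lambda\ge0$, set
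$$\sigma_\rho:=\zeta(|z|/\rho)\Big(g(\nabla_{\dot c_j}\dot c_j,z)+\frac\Lambda2\chi_j(s)\,g(z,z)\Big)$$
in the tubes, and $\sigma_\rho:=0$ elsewhere. The stated bounds hold. Along $c_j$ we have $\sigma_\rho=0$ and $\grad\sigma_\rho=\nabla_{\dot c_j}\dot c_j$. By \eqref{geo}, each $c_j$ is a geodesic of $e^{2\sigma_\rho}g$.

We choose $\Lambda$ and $\delta$ so that the endpoints of $c_j$ are not conjugate. A Jacobi field vanishing at both ends is normal. For $\Lambda=0$, write the Jacobi equation in a parallel normal frame as $Y''+R_j(s)Y=0$. The matrix $R_j$ involves only the $2$-jet of $\sigma_\rho$ along $c_j$, so it is independent of $\rho$, $\delta$ and $\chi_j$. The term containing $\Lambda$ does not change the connection along $c_j$. Linearizing \eqref{geo} shows that it changes the Jacobi equation to
$$Y''+R_jY=\Lambda\chi_jY .$$
Take $\Lambda\ge\max_{j,s}\|R_j(s)\|$, and then $\delta$ with $4\Lambda\delta^2<1$. Suppose that $Y(0)=Y(\ell_j)=0$. Using the Euclidean inner product of the components, we find
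$$\int_0^{\ell_j}|Y'|^2\le\Lambda\int_{[0,2\delta]\cup[\ell_j-2\delta,\ell_j]}|Y|^2\le4\Lambda\delta^2\int_0^{\ell_j}|Y'|^2 .$$
Hence $Y=0$.

\emph{Absorption.} Fix $\rho$. By the implicit function theorem, each $y$ near $P$ is joined to $P$ by geodesics of $e^{2\sigma_\rho}g$, defined on $[0,\ell_j]$ and close to $c_j$. Denote their initial and final velocities by $a_j(y)$ and $b_j(y)$. On a small neighborhood $U$ of $P$, we have $|b_j(y)|\le2\beta$, and the convex hull of the $a_j(y)$ contains $\{|v|\le4\beta\}$. So each $v\in T_yU$ can be written as $\sum s_ja_j(y)$ with $s_j\ge0$ and $\sum s_j=|v|/(4\beta)$. Omit the terms with $s_j=0$ and take $t_j=\ell_j/s_j$. The resulting tree of depth one has vertices $y$ and $P$, cost at most a constant times $|v|$, and weight
$$\sum_js_j|b_j(y)|\le\tfrac12|v| .$$
Thus $U$ is absorbing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conformal}]
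Let $K_1$ be a compact neighborhood of $K$. For each $y\in K_1$ choose a convex normal neighborhood, and finitely many points $P$ in it such that the vectors $\exp_y^{-1}P$ positively span $T_yN$. The same points work for all $y'$ near $y$. By compactness, finitely many of these neighborhoods and a finite set $\mathcal P$ of points suffice for all of $K_1$.

Apply Lemma \ref{loops} in disjoint neighborhoods of the points of $\mathcal P$. Let $Z$ be the union of all the arcs and $\sigma_\rho$ the sum of all the functions. Note that $Z\cap\mathcal P=\emptyset$. If one of the chosen $g$-geodesics from $y\in K_1$ to $P\in\mathcal P$ meets $Z$, then $y=\exp_P(t\exp_P^{-1}z)$ for some $z\in Z$ and $t\ge1$. Such points $y$ form a null set, since $n\ge3$. Call the other points of $K_1$ \emph{good}.

Write $K$ as a finite union of compact sets, each contained in a chart. Fix vectors $\xi_0,\dots,\xi_n\in\R^n$ and $\theta>0$ such that any vectors $v_i$ with $|v_i-\xi_i|\le2\theta$ positively span $\R^n$. The Christoffel symbols of $e^{2\sigma_\rho}g$ are bounded on $K_1$, independently of $\rho$. Hence there is $s>0$, independent of $\rho$, such that the exponential map of this metric satisfies
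$$|\exp^\rho_y(sv)-y-sv|\le s\theta\qquad\text{for }|v-\xi_i|\le2\theta,$$
in each chart and for all $y$ in the corresponding compact set. We take $s$ so small that the coordinate balls $B(y+s\xi_i,s\theta)$ lie in $K_1$. If $Q$ is in such a ball, then
$$v\mapsto v+\frac{Q-\exp_y^\rho(sv)}s$$
maps $\{|v-\xi_i|\le2\theta\}$ into itself. By Brouwer's theorem, $Q=\exp_y^\rho(sv_i)$ for some $v_i$ in this set.

The good points have full measure in $K_1$. By compactness, a finite set $\mathcal Q$ of good points meets all the balls $B(y+s\xi_i,s\theta)$. This set does not depend on $\rho$. Now fix $\rho$ so small that $\sigma:=\sigma_\rho$ satisfies $|\sigma|<\ve$ and vanishes near the finitely many chosen $g$-geodesics from $\mathcal Q$ to $\mathcal P$. These are then geodesics of $e^{2\sigma}g$ as well.

A finite union of absorbing sets is absorbing, so $\mathcal P$ lies in an absorbing set of $e^{2\sigma}g$. By Lemma \ref{enlarge}, so does $\mathcal P\cup\mathcal Q$. A second application of that lemma gives an absorbing set $U\supset K$.

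For (i), apply Theorem \ref{general} to a smooth map $\phi_0:M\to K$. By (b), for a.e.\ $x\in\phi^{-1}(U)$ the essential image of every neighborhood of $x$ contains the component of $\phi(x)$ in $U$. So every representative of $\phi$ is discontinuous at these points. The complement of $\phi^{-1}(U)$ has measure at most
$$\|\phi-\phi_0\|_{L^2}^2\,/\operatorname{dist}(K,N\setminus U)^2,$$
which we can make arbitrarily small. For (ii), take $K=N$ and use Proposition \ref{dual}.
\end{proof}

\begin{rem}
If the second cosine is deleted from \eqref{example}, the metric descends to a standard static metric on $\R\times S^1$, and all weakly harmonic maps from the disk are smooth by \cite{I} and \cite[Theorem 1.4]{Z}. Thus one additional Fourier mode, of arbitrarily small amplitude, destroys regularity.

We do not claim that our maps into Lorentzian targets are weakly conformal. In neutral signature this can be arranged: if $\phi$ is as in Theorem \ref{closed}, then $(\phi,\phi)$ is a nowhere continuous weakly harmonic map into $(N\times N,g\oplus(-g))$ whose pull-back metric vanishes.
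\end{rem}

\begin{thebibliography}{MS}

\bibitem[AZ]{AZ} W. Ai and M. Zhu, \emph{Regularity for Dirac-harmonic maps into certain pseudo-Riemannian manifolds}, arXiv:1807.11207.

\bibitem[F]{F} J. Frehse, \emph{A discontinuous solution of a mildly nonlinear elliptic system}, Math. Z. \textbf{134} (1973), 229--230.

\bibitem[G]{G} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem[H1]{H1} F. H\'elein, \emph{R\'egularit\'e des applications faiblement harmoniques entre une surface et une vari\'et\'e riemannienne}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{312} (1991), 591--596.

\bibitem[H2]{H2} F. H\'elein, \emph{Harmonic maps, conservation laws and moving frames}, 2nd ed., Cambridge Tracts in Mathematics 150, Cambridge University Press, 2002.

\bibitem[H3]{H3} F. H\'elein, \emph{Removability of singularities of harmonic maps into pseudo-Riemannian manifolds}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{13} (2004), 45--71.

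\bibitem[I]{I} T. Isobe, \emph{Regularity of harmonic maps into a static Lorentzian manifold}, J. Geom. Anal. \textbf{8} (1998), 447--463.

\bibitem[LL]{LL} J. Li and L. Liu, \emph{Partial regularity of harmonic maps from a Riemannian manifold into a Lorentzian manifold}, Pacific J. Math. \textbf{299} (2019), 33--52.

\bibitem[MS]{MS} S. M\"uller and V. \v Sver\'ak, \emph{Convex integration for Lipschitz mappings and counterexamples to regularity}, Ann. of Math. (2) \textbf{157} (2003), 715--742.

\bibitem[Pa]{Pa} T. H. Parker, \emph{Bubble tree convergence for harmonic maps}, J. Differential Geom. \textbf{44} (1996), 595--633.

\bibitem[Pe]{Pe} B. Petraszczuk, \emph{Prescribing singularities of weak solutions of a nonlinear elliptic system in the plane}, arXiv:2402.09224.

\bibitem[R1]{R1} T. Rivi\`ere, \emph{Everywhere discontinuous harmonic maps into spheres}, Acta Math. \textbf{175} (1995), 197--226.

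\bibitem[R2]{R2} T. Rivi\`ere, \emph{Conservation laws for conformally invariant variational problems}, Invent. Math. \textbf{168} (2007), 1--22.

\bibitem[Z]{Z} M. Zhu, \emph{Regularity for harmonic maps into certain pseudo-Riemannian manifolds}, J. Math. Pures Appl. (9) \textbf{99} (2013), 106--123; arXiv:1101.1966.

\end{thebibliography}

\end{document}
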